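\documentclass[leqno]{article}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathbb V}
\newcommand{\cH}{\mathcal H}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\mes}{\operatorname{mes}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1.}\ }

\begin{document}
\title{Molchanov's criterion for test bodies\\ of arbitrary shape and size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Maz'ya and Shubin described the negligibility conditions which can be used in Molchanov's criterion for the discreteness of spectrum, for small star-shaped test bodies. We remove the restrictions on shape and on size. For an arbitrary compact test body of positive measure we find the exact range of negligibility constants which give a necessary condition. We also determine which families of conditions are sufficient: for every such body if the sizes are bounded, and for every capacitarily thick body if they are not. In particular, cubes of one size are enough, and at large sizes cubes and balls obey different laws. Finally, we find the best constant in the Maz'ya--Shubin upper bound for the bottom of the spectrum.
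\end{abstract}

\section{Introduction}

In 1953 Molchanov \cite{Mol} characterized the potentials $V\ge0$ for which $-\Delta+V$ has discrete spectrum in $L^2(\R^n)$, $n\ge2$. His condition concerns cubes $Q_d$ of edge $d$ and reads
\begin{equation}\label{E:mol}
\inf_F\int_{Q_d\setminus F}V\,dx\to+\infty\quad\text{as }Q_d\to\infty ,
\end{equation}
where $F$ runs over the compact subsets of $\bar Q_d$ with $\capa F\le\ga\capa\bar Q_d$. The constant $\ga$ had to be very small, and all $d>0$ were used. Answering a question of Gelfand, Maz'ya and Shubin \cite{MS} proved that \eqref{E:mol} is necessary for every $\ga\in(0,1)$. They also let $\ga$ depend on $d$, and showed that the conditions for all small $d$ are sufficient if $\limsup_{d\downarrow0}d^{-2}\ga(d)=\infty$, but not if $\ga(d)=O(d^2)$. Their theorem covers measure potentials, Dirichlet problems in open sets, and all test bodies which are star-shaped with respect to a ball.

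This leaves two questions. What is the answer to Gelfand's question for a test body of general shape? And which families of pairs $(d,\ga)$ give a criterion if $d$ does not tend to zero?

We show that for an arbitrary compact body $K$ of positive measure the condition is necessary exactly when $\ga<\capa K^*/\capa K$, where $K^*$ is the fine interior of $K$. As for the second question, a family $S$ of pairs $(d,\ga)$ is sufficient exactly when
\begin{equation}\label{E:test}
\sup_{(d,\ga)\in S}\ \frac{\ga}{(1-\ga)\,W(d)}=\infty .
\end{equation}
This holds for every $K$ if the sizes in $S$ are bounded, and for every $S$ if $K$ satisfies the capacity density condition. The weight $W(d)$ equals $d^2$ for $d\le1$. For large $d$ it is of order $d^n$ for balls, and of order $d^{n-2+2\alpha_n}$ for cubes, where $\alpha_n<1$ is the exponent of the electrostatic potential at a vertex. For $n\ge3$ we identify exactly the bodies for which \eqref{E:test} is the right test for all $S$. For the remaining bodies a second test decides all but a borderline case, which we leave open. Planar bodies without the density condition are treated only for bounded sizes.

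For strict positivity there are two-sided estimates of the bottom of the spectrum by the interior capacitary radius. They are due to Maz'ya and Shubin \cite{MS2}, and were extended to the $p$-Laplacian by Bozzola and Brasco \cite{BB1}, who discuss star-shaped test bodies in \cite{BB2}. In \cite{MS2} the upper constant grows like $(1-\ga)^{-5}$ as $\ga\to1$. We find its best value, which is $\pi^2(1-\ga)^{-2}$ in $\R^3$. The lower constant in \cite{MS2,BB1} is linear in $\ga$. We improve it by a factor $(1-\ga)^{-2/n}$, with the best exponent.

Size-dependent negligibility also appears in \cite{KMS}. Discreteness criteria of other kinds were given by Taylor \cite{Tay} (scattering length) and by Bucur and Buttazzo \cite{BuBu} (torsion function, local eigenvalues). Closest to our necessity theorem, apart from \cite{MS}, is the dichotomy for capacity density of Aikawa, Bj\"orn, Bj\"orn and Shanmugalingam \cite{ABBS}. It corresponds to the positivity problem without a potential, and it is proved for families of test sets, such as John domains, whose capacity can be approximated from inside.

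Our sufficiency proof combines Maz'ya's truncation argument \cite{Maz} with Lieb's averaging over translations \cite{Lieb}. We apply the averaging to the difference of two equilibrium potentials. The precision example is a random version of the perforated domains of \cite{CM} and \cite[Sect.~5]{MS}.

\section{Main results}

Let $n\ge2$, let $\Om\subset\R^n$ be open, and let $\V$ be a positive Radon measure in $\Om$ which does not charge sets of capacity zero. We write $H_\V$ for the operator in $L^2(\Om)$ given by the closure of the form
\[
h(u)=\int|\nabla u|^2dx+\int u^2\,d\V,\qquad u\in C_0^\infty(\Om).
\]
Functions are real-valued, $\|\cdot\|$ is the $L^2$ norm, and $B_r(x)$ is an open ball, with $B_r=B_r(0)$. The Wiener capacity $\capa$ is taken relative to $D=\R^n$ if $n\ge3$ and to $D=B_2$ if $n=2$. The capacity relative to a ball $B$ is denoted $\capa(\,\cdot\,;B)$.

A \emph{test body} is a compact set $K\subset\bar B_1$ with $\mes K>0$. We fix one and put $K_d(y)=y+dK$. If $n=2$, the capacity of subsets of $K_d(y)$ is taken relative to $B_{2d}(y)$, as in \cite{MS}.

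\begin{definition}{\rm
Let $d>0$ and $0<\ga<1$. A compact set $F$ is \emph{negligible} in $K_d(y)$ if
\[
K_d(y)\setminus\Om\subset F\subset K_d(y),\qquad \capa F\le\ga\capa K_d(y).
\]
Let $\V_\ga(K_d(y))$ be the infimum of $\V(K_d(y)\setminus F)$ over these sets, with $\inf\emptyset=+\infty$. \emph{Condition $M(d,\ga)$} is the requirement
\[
\V_\ga(K_d(y))\to+\infty\quad\text{as }|y|\to\infty .
\]
It is \emph{necessary} if it holds for all $\Om,\V$ such that $H_\V$ has discrete spectrum. A set $S\subset(0,\infty)\times(0,1)$ is \emph{sufficient} if $H_\V$ has discrete spectrum for all $\Om,\V$ which satisfy $M(d,\ga)$ for every $(d,\ga)\in S$.}
\end{definition}

Two characteristics of $K$ enter the answer. Let $\cH_K$ be the space of functions in $H^1(\R^n)$ which vanish almost everywhere outside $K$. Up to capacity zero there is a smallest set $K^*\subset K$ outside which all these functions vanish quasi-everywhere (see Section~\ref{S:nec}). It is known to be the fine interior of $K$, although we do not use this. The first characteristic is
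\[
\ga_*=\capa K^*/\capa K\in(0,1].
\]
The second is the largest fraction of its capacity which $K$ can lose when a ball of radius $r$ is removed:
\[
\beta(r)=\sup_{x\in\R^n}\frac{\capa K-\capa(K\setminus B_r(x))}{\capa K}.
\]
The weight in \eqref{E:test} is
\[
W(d)=\min(d^2,1)/\beta(2/d).
\]
We call $K$ \emph{thick} if for some $\kappa>0$
\[
\capa\big(K\cap\bar B_r(x);B_{2r}(x)\big)\ge\kappa r^{n-2},\qquad x\in K,\quad 0<r\le1 .
\]

\begin{theorem}\label{T:main}
Let $K$ be an arbitrary test body.

{\rm(i) (Necessity)} Condition $M(d,\ga)$ is necessary if and only if $\ga<\ga_*$.

{\rm(ii) (Sufficiency)} Let $S\subset(0,\infty)\times(0,1)$. Assume that the sizes $d$ occurring in $S$ are bounded above, or that $K$ is thick. Then $S$ is sufficient if and only if \eqref{E:test} holds.
\end{theorem}

\begin{remark}{\rm
Suppose that $\mes(B_r(x)\cap\Int K)\ge cr^n$ for $x\in K$, $r\le1$. Then $K$ is thick, by the isocapacitary inequality. Also $\ga_*=1$, since quasi-every point is a Lebesgue point of the equilibrium potential of $\Int K$. This applies to closures of Lipschitz domains and to the bodies of \cite{MS}. Hence Theorem~\ref{T:main} contains Theorems 2.2 and 2.8 of \cite{MS}. In the plane every connected test body is thick.}
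\end{remark}

\begin{remark}{\rm
If $\mes\partial K=0$, then $\ga_*=\capa(\Int K)/\capa K$. So the bodies $\bar B_b\cup\partial B_1$, $0<b<1$, realize all values $\ga_*\in(0,1)$.

On the other hand, a nowhere dense body can have $\ga_*=1$. Remove from $\bar B_1$ a dense sequence of open balls with centers off the spheres $|x|=1-1/k$. Take them so small that the sum $p$ of their equilibrium potentials has finite energy and is at most $1/2$ on these spheres. Then $(1-p)_+(1-|x|)_+\in\cH_K$, so $K^*$ contains the spheres.}
\end{remark}

\begin{remark}\label{R:one}{\rm
For bounded sizes, \eqref{E:test} says that $\sup_S d^{-2}\ga=\infty$ or $\sup_S\ga=1$. Thus, if $\ga_*=1$ and $d$ is \emph{fixed}, the spectrum is discrete if and only if $M(d,\ga)$ holds for all $\ga<1$. It is even enough that $\liminf_{|y|\to\infty}\V_\ga(K_d(y))\ge\varkappa$ for all $\ga<1$, with $\varkappa>0$ independent of $\ga$.}
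\end{remark}

To compute $W$, let $P$ be the equilibrium potential of $K$, and let $\omega(r)$ be the essential supremum of $1-P$ over $\{\dist(\cdot,K)<r\}$. Let $\alpha_n\in(0,1)$ be the degree of the positive homogeneous harmonic function in $\R^n\setminus[0,\infty)^n$ with zero boundary values. The sign $\asymp$ denotes a two-sided estimate with constants depending only on $K$.

\begin{proposition}\label{P:thick}
If $K$ is thick, then $\beta(r)\asymp r^{n-2}\omega(r)^2$ for $r\le1/2$, and
\begin{equation}\label{E:decay}
\lim_{\theta\downarrow0}\ \sup_{0<r\le2}\beta(\theta r)/\beta(r)=0 .
\end{equation}
For $d\ge1$ we have $W(d)\asymp d^n$ if $K$ is the closure of an open set with $C^2$ boundary, and $W(d)\asymp d^{n-2+2\alpha_n}$ if $K$ is a cube.
\end{proposition}

\begin{remark}{\rm
Let $n=2$, so that $\alpha_2=2/3$, and let $\ga(d)=d^2/(1+d^2)$. The conditions $M(d,\ga(d))$, $0<d<\infty$, form a criterion for squares but not for discs. So a function with $\ga(d)=O(d^2)$ may still be admissible when large sizes are used.}
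\end{remark}

One would like \eqref{E:test} to be the exact test for all $K$ and all $S$. This is false, and for $n\ge3$ the next theorem shows precisely when it fails.

\begin{theorem}\label{T:general}
Let $n\ge3$ and let $K$ be an arbitrary test body.

{\rm(i)} Every $S$ satisfying \eqref{E:test} is sufficient.

{\rm(ii)} The converse holds for all $S$ if and only if $K$ satisfies \eqref{E:decay}. There are test bodies which do not.

{\rm(iii)} Let $\sup_Sd^{-2}\ga<\infty$, and put (with $\sup\emptyset=0$)
\[
q=\lim_{t\downarrow0}\ \sup\Big\{\frac{\beta(t/d)}{1-\ga}:\ (d,\ga)\in S,\ \ga\ge\frac12\Big\}.
\]
Then $S$ is sufficient if $q>1$ and is not sufficient if $q<1$.
\end{theorem}

We turn to positivity. Define $b\in(0,1)$ by $\capa\bar B_b=\ga\capa\bar B_1$, that is, $b=\ga^{1/(n-2)}$ for $n\ge3$ and $b=2^{1-1/\ga}$ for $n=2$. Let $\Lambda(\ga)$ be the first Dirichlet eigenvalue of the shell $b<|x|<1$. For $n=3$ it equals $\pi^2(1-\ga)^{-2}$. Let $\la(\Om)$ be the bottom of the spectrum of the Dirichlet Laplacian in $\Om$. The interior capacitary radius $r_{\Om,\ga}$ of \cite{MS2} is the supremum of those $d$ for which $\bar B_d(y)\setminus\Om$ is negligible in $\bar B_d(y)$ for some $y$.

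\begin{theorem}\label{T:pos}
{\rm(i)} Let $K$ be any test body. If $H_\V\ge\la>0$ and $\ga<\ga_*$, then $\V_\ga(K_d(y))\ge\varkappa d^n$ for some $\varkappa>0$, all large $d$ and all $y$. Conversely, if $\inf_y\V_\ga(K_d(y))>0$ for one pair $(d,\ga)$, then $H_\V$ is strictly positive.

{\rm(ii)} There is $m=m(\ga,n)>0$ such that $H_\V\ge\la$ implies
\[
\V_\ga(\bar B_d(y))\ge m\,d^n\big(\la-\Lambda(\ga)d^{-2}\big)\quad\text{for all }d\text{ and }y.
\]

{\rm(iii)} For every open set $\Om$ and every $\ga\in(0,1)$,
\[
c_n\,\ga\,(1-\ga)^{-2/n}\,r_{\Om,\ga}^{-2}\le\la(\Om)\le\Lambda(\ga)\,r_{\Om,\ga}^{-2}.
\]
The constant $\Lambda(\ga)$ cannot be decreased for any $\ga$, and the exponent $2/n$ cannot be increased.
\end{theorem}

We do not determine the best lower constant in (iii).

\section{Discreteness of spectrum: necessity}\label{S:nec}

We first recall some standard facts about capacity; see \cite{AH,HKM,Maz}. Let $\cH$ be the completion of $C_0^\infty(D)$ for the product $\langle f,g\rangle=\int\nabla f\cdot\nabla g\,dx$. Its elements are extended by zero outside $D$. Sobolev functions are taken quasi-continuous. If two of them agree almost everywhere in an open set, they agree there quasi-everywhere (q.e.). A norm convergent sequence has a subsequence which converges q.e.

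For $E\Subset D$,
\[
\capa E=\min\{\langle w,w\rangle:\ w\in\cH,\ w=1\text{ q.e. on }E\}.
\]
The minimizer is the equilibrium potential $P_E$. It is superharmonic in $D$, takes values in $[0,1]$, and is orthogonal to every $g\in\cH$ which vanishes q.e. on $E$. For compact $E$ the same infimum is obtained from functions $w\in C_0^\infty(D)$ with $0\le w\le1$ and $w=1$ near $E$.

We shall use Maz'ya's inequality \cite[Sect.~14.1]{Maz}: if $E\subset\bar B_s(x)$ is compact and $f\in H^1(B_{2s}(x))$ vanishes q.e. on $E$, then
\begin{equation}\label{E:mazya}
\capa(E;B_{2s}(x))\int_{B_{2s}(x)}f^2dx\le C_ns^n\int_{B_{2s}(x)}|\nabla f|^2dx .
\end{equation}

For open $U$, let $\la_\V(U)$ be the infimum of $h(u)/\|u\|^2$ over nonzero $u\in C_0^\infty(\Om\cap U)$, and let $\la_\infty=\lim_{R\to\infty}\la_\V(\R^n\setminus\bar B_R)$. The spectrum is discrete if and only if $\la_\infty=\infty$. This well known fact follows from Rellich's theorem and a cut-off. If $u\in H^1(\R^n)$, $|u|\le1$, and $u=0$ almost everywhere outside a compact set $E\subset\Om\cap U$, then mollification gives
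\begin{equation}\label{E:moll}
\la_\V(U)\|u\|^2\le\|\nabla u\|^2+\V(E).
\end{equation}

To construct $K^*$, take a dense sequence $\phi_j$ in $\cH_K$ and put
\[
\tau=\sum_{j\ge1}2^{-j}(1+\|\phi_j\|_{H^1})^{-1}\min(|\phi_j|,1).
\]
Then $\tau\in\cH_K$, $0\le\tau\le1$ and $\|\nabla\tau\|\le1$. Choose a Borel quasi-continuous representative which vanishes off $K$, and let $K^*=\{\tau>0\}$. Each $\phi_j$, and hence each $\phi\in\cH_K$, vanishes q.e. outside $K^*$. Since $\tau$ itself lies in $\cH_K$, this set is the smallest with that property.

\begin{lemma}\label{L:nec}
If $\ga<\ga_*$, there are $m,C>0$ depending only on $K$ and $\ga$ such that
\[
\V_\ga(K_d(y))\ge m\,d^n\la_\V(B_{2d}(y))-Cd^{n-2}.
\]
\end{lemma}

\pf{Proof} By scaling we may take $d=1$, $y=0$. Fix $\ga'\in(\ga,\ga_*)$ and let
\[
\mathcal W=\{w\in\cH:\ 0\le w\le1,\ \langle w,w\rangle\le\ga'\capa K\}.
\]
This set is weakly compact in $\cH$, hence compact in $L^2(B_1)$. If $\tau(1-w)=0$ almost everywhere, then $w=1$ q.e. on $K^*$, so $\langle w,w\rangle\ge\ga_*\capa K$ and $w\notin\mathcal W$. Therefore $m=\min_{\mathcal W}\|\tau(1-w)\|^2$ is positive.

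Let $F$ be negligible. Choose a smooth $w\in\mathcal W$ equal to $1$ near $F$, and put $u=\tau(1-w)$. Then $u$ vanishes outside a compact subset of $K\setminus F\subset\Om$. Moreover $0\le u\le1$, $\|u\|^2\ge m$ and $\|\nabla u\|\le1+(\capa K)^{1/2}$. Now apply \eqref{E:moll}. $\square$

\pf{Proof of Theorem \ref{T:main}, part (i)} If the spectrum is discrete, then $\la_\V(B_{2d}(y))\to\infty$ as $|y|\to\infty$. So Lemma~\ref{L:nec} gives $M(d,\ga)$ for $\ga<\ga_*$.

Now let $\ga\ge\ga_*$. By scaling we may take $d=1$. Choose increasing compact sets $F_k\subset K^*$ with $\mes(K^*\setminus F_k)\to0$. Put $z_k=(10^k,0,\dots,0)$ and $Z=\bigcup_k\big(z_k+(K\setminus F_k)\big)$. Let $\Om=\R^n$ and $\V=V\,dx$, where $V=0$ on $Z$ and $V(x)=|x|^2$ elsewhere. Since $\capa F_k\le\ga_*\capa K$, we have $\V_\ga(K_1(z_k))=0$. So $M(1,\ga)$ fails, and it remains to show that $\la_\infty=\infty$.

Suppose that $\la_\infty<\infty$. For $\chi\in C_0^\infty(B_1)$ with $\|\chi\|=1$ we have the identity
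\[
\int h\big(\chi(\cdot-z)u\big)\,dz=h(u)+\|\nabla\chi\|^2\|u\|^2 .
\]
It yields functions $u_j$, supported in unit balls going to infinity, with $\|u_j\|=1$ and $h(u_j)$ bounded. Then $\int_{\R^n\setminus Z}u_j^2\,dx\to0$. Hence for large $j$ the $j$th ball meets exactly one set $z_{k_j}+K$, and $k_j\to\infty$. The functions $u_j(\cdot+z_{k_j})$ are bounded in $H^1_0(B_4)$, so a subsequence converges in $L^2$ to some $u\in H_0^1(B_4)$ with $\|u\|=1$. This limit vanishes almost everywhere outside $K$ and on each $F_k$. Thus $u\in\cH_K$ and $u=0$ almost everywhere on $K^*$. This forces $u=0$, a contradiction. $\square$

\section{Loss of capacity}

For an open ball $B$ put $\delta(B)=\capa K-\capa(K\setminus B)$. Let $\cH_B$ consist of the functions in $\cH$ which vanish q.e. on $K\setminus B$, and let $g_B=P-P_{K\setminus B}$. Since $g_B\in\cH_B$ and $P_{K\setminus B}\perp\cH_B$, the function $g_B$ is the orthogonal projection of $P$ onto $\cH_B$. Therefore
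\begin{equation}\label{E:proj}
\delta(B)=\langle g_B,g_B\rangle=\langle P,g_B\rangle=\max_{0\ne g\in\cH_B}\frac{\langle P,g\rangle^2}{\langle g,g\rangle}.
\end{equation}
Note that $\langle P,g\rangle$ depends only on the values of $g$ q.e. on $K$.

\begin{lemma}\label{L:A}
Let $0<r\le2$, and let $B=B_r(x)$ meet $K$. Then
\[
\int_{B_{4r}(x)}g^2\le A(r)\,r^2\langle g,g\rangle,\qquad g\in\cH_B ,
\]
where $A(r)\ge1$ is a constant if $n\ge3$ or $K$ is thick, and $A(r)=C/r$ otherwise.
\end{lemma}

\pf{Proof} For $n\ge3$ this follows from Hardy's inequality. For $n=2$, H\"older's inequality and the embedding $\cH\subset L^4$ give $A(r)=C/r$.

Let $n=2$ and let $K$ be thick. Fix $T\ge3$ with $2\pi/\log T\le\kappa/2$. We may assume that $s=Tr\le1$. Take $x'\in K\cap B$ and put $E=(K\cap\bar B_s(x'))\setminus B_{2r}(x')$. Since $\capa(\bar B_{2r}(x');B_{2s}(x'))=2\pi/\log T$, subadditivity gives $\capa(E;B_{2s}(x'))\ge\kappa/2$. As $g=0$ q.e. on $E$ and $B_{4r}(x)\subset B_{2s}(x')$, the claim follows from \eqref{E:mazya}. $\square$

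\begin{lemma}\label{L:beta}
The function $\beta$ is positive and nondecreasing, $\beta(r)=1$ for $r\ge2$, and $\beta(r)\to0$ as $r\to0$. If $n\ge3$ or $K$ is thick, then $\beta(2r)\le C\beta(r)$.
\end{lemma}

\pf{Proof} Suppose that $\beta(r)=0$. By \eqref{E:proj} and a partition of unity, $P$ is then orthogonal to $C_0^\infty(D)$, which is impossible. The limit at zero follows from $\delta(B)\le\capa(K\cap\bar B)$. Monotonicity and the value for $r\ge2$ are clear.

For the last claim we may assume that $r\le1$ and that $B=B_{2r}(x)$ meets $K$. Take a bounded number of smooth functions $\chi_i$, each supported in a ball of radius $r$ inside $B_{3r}(x)$, with $0\le\chi_i\le1$, $|\nabla\chi_i|\le C/r$ and $\sum\chi_i=1$ on $B$. Then $g_B=\sum\chi_ig_B$ q.e. on $K$, and $\|\nabla(\chi_ig_B)\|^2\le C\delta(B)$ by Lemma~\ref{L:A}. So \eqref{E:proj} gives
\[
\delta(B)=\sum_i\langle P,\chi_ig_B\rangle\le C\,(\beta(r)\capa K)^{1/2}\,\delta(B)^{1/2}.\qquad\square
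\]

\pf{Proof of Proposition \ref{P:thick}} Put $v=1-P$. This function is nonnegative and subharmonic in $D$, and it vanishes q.e. on $K$.

(a) Let $r\le1/4$ and let $B=B_r(x)$ meet $K$. Take a cut-off $\chi\in C_0^\infty(B_{2r}(x))$ with $\chi=1$ on $B$ and $|\nabla\chi|\le C/r$. By Lemma~\ref{L:A},
\[
\delta(B)=\langle P,\chi g_B\rangle\le C\|\nabla v\|_{L^2(B_{2r}(x))}\,\delta(B)^{1/2}.
\]
Caccioppoli's inequality in $B_{3r}(x)$ now gives $\beta(r)\le Cr^{n-2}\omega(4r)^2$.

(b) Let $r\le1/2$, $x\in K$, $B=B_{2r}(x)$ and $E=K\cap\bar B_r(x)$. Let $\tilde v\ge v$ be the harmonic function in $B$ with $g=\tilde v-v\in H^1_0(B)$. Then $\langle P,g\rangle=\langle g,g\rangle$, so $\delta(B)\ge\langle g,g\rangle$. By Harnack's inequality, $g=\tilde v\ge c\operatorname{ess\,sup}_{B_r(x)}v$ q.e. on $E$. Thickness then gives $\beta(2r)\ge cr^{n-2}\omega(r)^2$. Together with (a) and the doubling of $\beta$, this proves that $\beta(r)\asymp r^{n-2}\omega(r)^2$.

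(c) In the notation of (b), let $p$ be the equilibrium potential of $E$ relative to $B$. The Green function of $B$ is at least $cr^{2-n}$ on $\bar B_r(x)\times\bar B_r(x)$, so $p\ge c\kappa$ in $B_r(x)$. The maximum principle gives $v\le\omega(2r)(1-p)$ in $B$. Hence $\omega(r)\le(1-c\kappa)\omega(2r)$, a classical estimate of Maz'ya. Iterating it, we get $\beta(\theta r)\le C\theta^\sigma\beta(r)$ for $r\le1/2$, $\theta\le1$ and some $\sigma>0$. With Lemma~\ref{L:beta} this yields \eqref{E:decay}.

(d) For a $C^2$ boundary, $v$ is Lipschitz and Hopf's lemma applies, so $\omega(r)\asymp r$. Let $K$ be a cube. We use the boundary Harnack principle \cite{Dah}: in a Lipschitz domain, two positive harmonic functions which vanish near a boundary point are comparable near that point. At a vertex it gives $\omega(r)\ge cr^{\alpha_n}$. Now let $x\in\partial K$ be arbitrary. In a ball of fixed radius about $x$, the cube contains an orthant with vertex $x$. So $v$ is dominated there by the harmonic function equal to $0$ on the orthant and to $1$ on the rest of the sphere. By the same principle, this function is at most $C|\cdot-x|^{\alpha_n}$. Hence $\omega(r)\asymp r^{\alpha_n}$. $\square$

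\section{Discreteness of spectrum: sufficiency}

The next lemma is the main step. It shows that a function of small energy allows a suitable translate of $K$ to lose nearly as much capacity as if a whole ball were removed from it.

\begin{lemma}\label{L:key}
There is $C_0=C_0(n)$ with the following property. Let $0<r\le2$, $d>0$, $\ga\in(0,1)$ and $\la>0$ satisfy
\begin{equation}\label{E:key}
C_0A(r)\,\la\,d^2r^2<1-\frac{1-\ga}{\beta(r)} .
\end{equation}
Let $u\in C_0^\infty(\Om)$ be nonzero, with $h(u)\le\la\|u\|^2$. Then there is $y$ such that
\[
\dist(y,\operatorname{supp}u)\le11d,\qquad \V_\ga(K_d(y))\le C_0\la(dr)^n .
\]
\end{lemma}

\pf{Proof} By scaling we may take $d=1$. In this proof $C$ depends only on $n$. Put $\eps=C_0A(r)\la r^2$. By \eqref{E:key} there is a ball $B=B_r(x_0)$ with
\begin{equation}\label{E:choice}
(1-\eps)\,\delta(B)>(1-\ga)\capa K .
\end{equation}
It meets $K$, so $|x_0|\le3$.

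(a) Averaging over the center $z$, we find a ball $B'=B_{3r}(z)$ such that $u\not\equiv0$ in $B'$ and
\[
\int_{B'}|\nabla u|^2dx+\int_{B'}u^2d\V\le\la\int_{B'}u^2dx .
\]
Let $\bar u$ be the mean of $u$ over $B'$. Since $C_0\la r^2<1$, for large $C_0$ the Poincar\'e inequality gives $\int_{B'}(u-\bar u)^2\le\frac12\int_{B'}u^2$. Thus $\bar u\neq0$, and we normalize $u$ by $\bar u=1$. Then $\int_{B'}u^2\le2\mes B'$, and so
\begin{equation}\label{E:local}
\int_{B'}\big(|\nabla u|^2+r^{-2}(1-u)^2\big)dx+\V\big(B'\cap\{u>1/2\}\big)\le C\la r^n .
\end{equation}
Take $\chi\in C_0^\infty(B')$ with $0\le\chi\le1$, $\chi=1$ on $B_{2r}(z)$ and $|\nabla\chi|\le2/r$. The function $\psi=\chi\min(1,2|1-u|)$ equals $1$ on $B_{2r}(z)\cap\{u\le1/2\}$, and
\begin{equation}\label{E:psi}
\|\nabla\psi\|^2+r^{-2}\|\psi\|^2\le C\la r^n .
\end{equation}

(b) For $y\in Y=B_r(z-x_0)$ consider the compact set
\[
F_y=(K\setminus B)\cup\{x\in K:\ u(x+y)\le1/2\}.
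\]
We have $B+y\subset B_{2r}(z)$, and therefore
\begin{equation}\label{E:incl}
(K\setminus F_y)+y\subset B'\cap\{u>1/2\}\subset\Om .
\end{equation}
Put $\psi_y=\psi(\cdot+y)$ and
\[
w_y=P_{K\setminus B}+g_B\psi_y .
\]
On $K\setminus B$ we have $w_y=P_{K\setminus B}=1$ q.e. On $F_y\cap B$ we have $\psi_y=1$, so $w_y=P=1$ q.e. Since $g_B\psi_y\in\cH_B$, the two terms of $w_y$ are orthogonal. Hence
\begin{equation}\label{E:capF}
\capa F_y\le\capa K-\delta(B)+\|\nabla(g_B\psi_y)\|^2 .
\end{equation}

(c) For $y\in Y$ the function $\psi_y$ vanishes outside $B_{4r}(x_0)$. By Fubini's theorem, \eqref{E:proj}, \eqref{E:psi} and Lemma~\ref{L:A},
\begin{align*}
\int_Y\|\nabla(g_B\psi_y)\|^2dy
&\le2\|\psi\|^2\|\nabla g_B\|^2+2\|\nabla\psi\|^2\int_{B_{4r}(x_0)}g_B^2\,dx\\
&\le CA(r)\,\la\,r^{n+2}\,\delta(B).
\end{align*}
If $C_0$ is large, it follows that $\|\nabla(g_B\psi_y)\|^2\le\eps\,\delta(B)$ for some $y\in Y$. For this $y$, \eqref{E:choice} and \eqref{E:capF} give $\capa F_y\le\ga\capa K$. By \eqref{E:incl} the set $F_y+y$ is negligible in $K_1(y)$, and \eqref{E:local} gives the bound for $\V_\ga(K_1(y))$. Finally, $\dist(y,\operatorname{supp}u)\le r+|x_0|+3r\le11$. $\square$

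\medskip
If $\la>\la_\infty$, the support of $u$ in Lemma~\ref{L:key} can be taken arbitrarily far away. Consequently $M(d,\ga)$ implies
\begin{equation}\label{E:ess}
\la_\infty\ge\frac1{C_0A(r)\,d^2r^2}\Big(1-\frac{1-\ga}{\beta(r)}\Big),\qquad0<r\le2 .
\end{equation}

\pf{Proof that \eqref{E:test} is sufficient} We prove this under the assumptions of Theorem~\ref{T:main}(ii) or of Theorem~\ref{T:general}(i). Let $M(d,\ga)$ hold for all $(d,\ga)\in S$. With $r=2$, \eqref{E:ess} reads $\la_\infty\ge c\ga d^{-2}$. So we may assume that $\ga\le L\min(d^2,1)$ on $S$ for some $L$. Then \eqref{E:test} provides pairs $(d_j,\ga_j)\in S$ with
\[
(1-\ga_j)/\beta(2/d_j)\to0 .
\]
In particular $\ga_j\to1$, and so $\inf d_j>0$. Passing to a subsequence, we may assume that $d_j\to d\in(0,\infty]$.

If $d<\infty$, fix $r$ and let $j\to\infty$ in \eqref{E:ess}. This gives $\la_\infty\ge(C_0A(r)r^2d^2)^{-1}$. Since $A(r)r^2\to0$ as $r\to0$, we get $\la_\infty=\infty$.

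If $d=\infty$, then $n\ge3$ or $K$ is thick. So $A$ is constant and $\beta$ is doubling. Hence $(1-\ga_j)/\beta(t/d_j)\to0$ for each fixed $t>0$. Taking $r=t/d_j$ in \eqref{E:ess}, we get $\la_\infty\ge(C_0At^2)^{-1}$. Now let $t\to0$. $\square$

\medskip
The last claim of Remark~\ref{R:one} follows in the same way. Suppose that $\la_\infty<\la<\infty$. Take $r$ so small that $C_0A(r)\la d^2r^2<1/2$ and $C_0\la(dr)^n<\varkappa$. Then Lemma~\ref{L:key} with $\ga=1-\beta(r)/2$ gives a contradiction.

\section{Precision examples}

We need a fine perforation which is felt by every translate of $K_d$. Since $K$ may have no interior points, it could miss a periodic perforation, and so we choose the holes at random.

\begin{lemma}\label{L:cloud}
There is $c_K>0$ such that for every $a>0$ there are compact sets $E_k\subset\R^n$ and Lipschitz functions $v_k$ with the following properties.

{\rm(a)} $v_k=0$ on $E_k$, $\ \sup_k\|\nabla v_k\|<\infty$, and $\|1-v_k\|\to0$.

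{\rm(b)} For each $d\in(0,1]$, all $k\ge k(d)$ and all $|y|\le2$,
\[
\capa(K_d(y)\cap E_k)\ge c_K\min(ad^2,1)\capa K_d(y).
\]
\end{lemma}

\pf{Proof} We consider only large $k$. Divide $[-3,3]^n$ into cubes $Q$ of edge $1/k$. Put $s=\sqrt n/k$ and define $\rho$ by $\capa(\bar B_\rho;B_{2s})=ak^{-n}$. By the formula for the capacity of a ball, $\rho<1/k$ and $\log(1/\rho)\le C_ak^n$.

Given points $x_Q\in Q$, let $E_k=\bigcup_Q\bar B_\rho(x_Q)$ and $v_k=1-\max_Qp_Q$. Here $p_Q$ is the equilibrium potential of $\bar B_\rho(x_Q)$ relative to $B_{2s}(x_Q)$. Then $\|\nabla v_k\|^2\le6^na$, and $\|1-v_k\|^2\le Cas^2$ by Friedrichs' inequality. So (a) holds for any choice of the points.

\emph{Choice of the points.} Put
\[
f_Q(d,y)=\mes\big(B_\rho(x_Q)\cap K_d(y)\big)/\mes B_\rho .
\]
Fix $d_0\in(0,1)$. We claim that for large $k$ the points can be chosen so that
\begin{equation}\label{E:good}
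\#\{Q:\ f_Q(d,y)\ge1/4\}\ge\tfrac18(dk)^n\mes K\quad\text{for }d_0\le d\le1,\ |y|\le2 .
\end{equation}
Take the $x_Q$ independent and uniformly distributed in their cubes. A uniform random point of $B_\rho(x_Q)$ has density at most $k^n$, and it lies within distance $2s$ of each $x\in Q$. By Markov's inequality,
\[
\operatorname{Prob}\{f_Q(d,y)<1/2\}\le2k^n\mes\big(B_{2s}(x)\setminus K_d(y)\big)\quad\text{for every }x\in Q .
\]
Let $\eps\in(0,1/4)$. By the Lebesgue density theorem for $K$, the right side is at most $\eps$ on a subset of $K_d(y)$ of at least half its measure. This holds for all $d\ge d_0$ and all $y$, once $k$ is large in terms of $\eps$ and $d_0$. The subset meets $m\ge\frac12(dk)^n\mes K$ cubes. The probability that $f_Q(d,y)<1/2$ for at least half of them is at most
\[
2^m\eps^{m/2}\le(4\eps)^{(d_0k)^n\mes K/4}.
\]
The parameter set $[d_0,1]\times\bar B_2$ has a $\rho^2$-net with at most $\exp(C_a'k^n)$ points. Choose $\eps$, independent of $k$, so small that the sum of the above probabilities over the net is less than $1$. Then for some choice of the $x_Q$, at each point $(d,y)$ of the net at least $\frac14(dk)^n\mes K$ cubes have $f_Q\ge1/2$.

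Now $f_Q(d,y)$ is the density of $K$ in the ball $B_{\rho/d}((x_Q-y)/d)$. Moving $(d,y)$ by $\rho^2$ therefore changes it by $O(\rho/d_0^2)$. This proves \eqref{E:good}. Letting $d_0\to0$ slowly as $k\to\infty$, we obtain one sequence $E_k$ for which \eqref{E:good} holds for each fixed $d$ and all large $k$.

\emph{Proof of} (b). Let $w$ be a smooth test function for $\capa(K_d(y)\cap E_k)$. Let $G$ be the union of the cubes counted in \eqref{E:good}. For such a cube, $1-w$ vanishes on the set $\bar B_\rho(x_Q)\cap K_d(y)$, whose measure is at least $\mes B_{\rho/2}$. By Schwarz symmetrization, its capacity relative to $B_{2s}(x_Q)$ is at least $\capa(\bar B_{\rho/2};B_{2s})\ge cak^{-n}$. The balls $B_{2s}(x_Q)\supset Q$ have bounded overlap, so \eqref{E:mazya} gives
\[
a\int_G(1-w)^2dx\le C\|\nabla w\|^2 .
\]
For large $k$ we have $G\subset B_{2d}(y)$. Hence $\int_Gw^2dx\le Cd^2\|\nabla w\|^2$, by Hardy's inequality if $n\ge3$ and by Friedrichs' if $n=2$. Therefore
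\[
\tfrac18d^n\mes K\le\mes G\le C(a^{-1}+d^2)\|\nabla w\|^2 .
\]
Since $\capa K_d(y)=d^{n-2}\capa K$, this proves (b). $\square$

\begin{proposition}\label{P:example}
Suppose that $\ga\le Ld^2$ on $S$, and that for some $t>0$
\begin{equation}\label{E:t}
\beta(t/d)<1-\ga\quad\text{for all }(d,\ga)\in S\text{ with }\ga\ge1/2 .
\end{equation}
Then $S$ is not sufficient, even for $\V=0$.
\end{proposition}

\pf{Proof} Choose $d_1\in(0,1)$ with $Ld_1^2<c_K$, and apply Lemma~\ref{L:cloud} with $a=d_1^{-2}$. Decrease $t$ so that $t\le1$ and $\beta(t/d_1)<1/2$. Then $\beta(t/d)<1-\ga$ for all pairs in $S$ with $d\ge d_1$. With $z_k=(10^k,0,\dots,0)$, put
\[
\Om=\bigcup_k\big(z_k+(B_t\setminus E_k)\big).
\]
Take a nonzero $\chi\in C_0^\infty(B_t)$. The functions $(\chi v_k)(\cdot-z_k)$ lie in $H_0^1(\Om)$, have disjoint supports, and have bounded Rayleigh quotients for large $k$. So the spectrum of the Dirichlet Laplacian in $\Om$ is not discrete.

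Fix $(d,\ga)\in S$ and let $|y|$ be large. We show that $\capa(K_d(y)\setminus\Om)>\ga\capa K_d(y)$. Then there are no negligible sets, and $M(d,\ga)$ holds. The inequality is obvious if $K_d(y)$ meets none of the balls $B_t(z_k)$. Otherwise it meets exactly one, and $k$ is large. If $d\ge d_1$, then
\[
\frac{\capa(K_d(y)\setminus\Om)}{\capa K_d(y)}\ge1-\beta(t/d)>\ga .
\]
If $d<d_1$, then $|y-z_k|\le2$ and $K_d(y)\setminus\Om\supset K_d(y)\cap(z_k+E_k)$. So the same ratio is at least $c_Kd^2/d_1^2>Ld^2\ge\ga$. $\square$

\pf{End of the proof of Theorem \ref{T:main}, part (ii)} Suppose that \eqref{E:test} fails, so that $\ga\le L(1-\ga)W(d)$ on $S$ with some $L\ge1$. Then $\ga\le Ld^2$ on $S$. For the pairs with $\ga\ge1/2$ we have
\[
d\ge(2L)^{-1/2},\qquad 1-\ga\ge\beta(2/d)/(2L).
\]
By Lemma~\ref{L:beta}, $\beta(t/d)/\beta(2/d)\to0$ as $t\to0$, uniformly for $d$ in compact subsets of $(0,\infty)$. If \eqref{E:decay} holds, and in particular if $K$ is thick, the convergence is also uniform for $d\ge1$. So \eqref{E:t} holds for small $t$, and $S$ is not sufficient. $\square$

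\pf{Proof of Theorem \ref{T:general}} Part (i) was proved in Section 5.

(ii) We have just seen that \eqref{E:decay} implies the converse of (i). If \eqref{E:decay} fails, there are $r_j\le2$, $\theta_j\to0$ and $\eps>0$ with $\beta(\theta_jr_j)\ge\eps\beta(r_j)$. Let $S$ consist of the pairs $d_j=2/r_j$, $\ga_j=1-\beta(\theta_jr_j)/2$. The supremum in \eqref{E:test} is at most $2/\eps$. Yet \eqref{E:ess} with $r=\theta_jr_j$ gives $\la_\infty\ge c\theta_j^{-2}$ for all large $j$, so $S$ is sufficient.

For an example, take distinct points $x_j$ on the sphere $|x|=3/4$ which converge to a point different from all of them. Let $K$ be the closure of $\bar B_{1/4}\cup\bigcup_j\bar B_{\eps_j}(x_j)$, where $\eps_j$ decreases very fast. The union of $\bar B_{1/4}$ and the first $j-1$ small balls has smooth boundary. By Proposition~\ref{P:thick}, removing a ball of radius $r$ lowers its capacity by at most $C_jr^n$, where $C_j$ does not depend on $\eps_j,\eps_{j+1},\dots$. By subadditivity,
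\[
\beta(j\eps_j)\le C\Big(C_j(j\eps_j)^n+\sum_{i\ge j}\eps_i^{n-2}\Big)\le C\eps_j^{n-2}.
\]
Now let $B=B_{2\eps_j}(x_j)$. The potential $P_{K\setminus B}$ does not exceed the sum of the potentials of the other balls, which is at most $3/4$ on $B$. So $g_B\ge1/4$ on $\bar B_{\eps_j}(x_j)$, and $\beta(2\eps_j)\ge c\eps_j^{n-2}$ by \eqref{E:proj}. Thus \eqref{E:decay} fails.

(iii) If $q<1$, then \eqref{E:t} holds for small $t$, and Proposition~\ref{P:example} applies. Let $q>q'>1$. For each $t>0$ there is $(d,\ga)\in S$ with $\ga\ge1/2$ and $\beta(t/d)\ge q'(1-\ga)$. These $d$ are bounded below, so $r=t/d\le2$ for small $t$. Now \eqref{E:ess} gives $\la_\infty\ge c(1-1/q')t^{-2}$, and we let $t\to0$. $\square$

\section{Positivity of $H_\V$}

\pf{Proof of Theorem \ref{T:pos}, part (i)} The first claim follows from Lemma~\ref{L:nec}, since $\la_\V(B_{2d}(y))\ge\la$. If $H_\V$ is not strictly positive, then Lemma~\ref{L:key} applies with $r=2$ and with arbitrarily small $\la$. It gives $\inf_y\V_\ga(K_d(y))=0$. $\square$

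\pf{Proof of Theorem \ref{T:pos}, part (ii)} We may take $d=1$, $y=0$ and $\la>\Lambda(\ga)$. Let $F$ be negligible, and take $\ga'$ slightly larger than $\ga$. Let $F'\subset B_{3/2}$ be the closure of a smooth open neighborhood of $F$ with $\capa F'\le\ga'\capa\bar B_1$. Until the last line of the proof, $b$ and $\Lambda$ correspond to $\ga'$. The function $v=1-P_{F'}$ is Lipschitz, nonnegative and subharmonic in $D$.

(a) Let $N(r)$ be the quadratic mean of $v$ over the sphere $|x|=r$. Put $e(r)=1/\capa\bar B_r$. This is the Green function of $D$ with pole at $0$, and it ranges over $(0,\infty)$. Put $N_0(r)=1-e(r)/e(b)$. We claim that
\begin{equation}\label{E:mono}
N\ge N_0,\quad\text{and}\quad N/N_0\text{ is nonincreasing on }(b,1].
\end{equation}
By Newton's theorem, the mean over $|x|=r$ of the potential of a unit charge is at most $e(r)$. So the mean of $P_{F'}$ is at most $e(r)\capa F'\le e(r)/e(b)$. The Cauchy--Schwarz inequality then gives $N\ge N_0$.

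Next, $N(|x|)$ is subharmonic. Indeed, it is continuous, and it is the supremum of the subharmonic functions $\int_{O(n)}f(R)v(Rx)\,dR$ over $f\ge0$ with $\int f^2dR=1$. This is the classical convexity of integral means: $N$ is a convex function of $e$. So $N-N_0$ is convex in $e$, and $0\le N-N_0\le e/e(b)$. Such a function is nondecreasing in $e$, hence nonincreasing in $r$. Since $N_0$ is positive and increasing for $r>b$, \eqref{E:mono} follows.

(b) Let $u_0(r)>0$ be the first eigenfunction of the shell, and put $\phi=u_0/N_0$. Both $u_0$ and $N_0$ have a simple zero at $b$. So $\phi$ is smooth on $[b,1]$ and positive on $[b,1)$, with $\phi(1)=0$. We normalize $u_0$ by $\phi(b)=1$. With $p=r^{n-1}N_0^2$ we have
\[
-(p\phi')'=\Lambda p\phi,\qquad p(r)\phi'(r)=-\Lambda\int_b^rp\phi\,dt .
\]
Thus $\phi'\le0$ and $\phi'(b)=0$. Put $\sigma=(N/N_0)^2$. Integrate by parts over $[b+\eps,1]$, and use $\sigma'\phi'\ge0$, which follows from \eqref{E:mono}:
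\[
\int_{b+\eps}^1\sigma p\,\phi'^2dr\le\Lambda\int_{b+\eps}^1\sigma p\,\phi^2dr-\big(r^{n-1}N^2\phi\phi'\big)\Big|_{r=b+\eps}.
\]
The last term tends to $0$ with $\eps$. Hence
\begin{equation}\label{E:radial}
\int_b^1N^2\phi'^2r^{n-1}dr\le\Lambda\int_b^1N^2\phi^2r^{n-1}dr .
\end{equation}

(c) Extend $\phi$ by $1$ for $r<b$ and by $0$ for $r>1$, and put $u(x)=v(x)\phi(|x|)$. Then $0\le u\le1$, and $u$ is supported in a compact subset of $\bar B_1\setminus F\subset\Om$. Since $v\phi^2$ vanishes on $F'$, it is orthogonal to $P_{F'}$. By \eqref{E:radial},
\[
\|\nabla u\|^2=\int v^2|\nabla\phi|^2dx+\int\nabla v\cdot\nabla(v\phi^2)\,dx=\int v^2|\nabla\phi|^2dx\le\Lambda\|u\|^2 .
\]
Also $\|u\|^2\ge m:=\int_{b<|x|<1}u_0^2\,dx$, because $N\ge N_0$. Now \eqref{E:moll} gives $\V(\bar B_1\setminus F)\ge m(\la-\Lambda)$. Both $m$ and $\Lambda$ are continuous in $\ga'$, and we let $\ga'\downarrow\ga$. $\square$

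\pf{Proof of Theorem \ref{T:pos}, part (iii)} Take $\V=0$ and $K=\bar B_1$. If $\bar B_d(y)\setminus\Om$ is negligible, part (ii) gives $\la(\Om)\le\Lambda(\ga)d^{-2}$. This proves the upper bound. For $\Om=B_{1+\eps}\setminus\bar B_b$ we have $r_{\Om,\ga}\ge1$, and $\la(\Om)\to\Lambda(\ga)$ as $\eps\to0$. So the constant is the best possible.

By Proposition~\ref{P:thick}, $c_1r^n\le\beta(r)\le C_1r^n$ for $r\le2$. If $d>r_{\Om,\ga}$, no ball $\bar B_d(y)$ contains a negligible set. Lemma~\ref{L:key} then shows that
\[
\la(\Om)\,d^2\ge cr^{-2}\Big(1-\frac{1-\ga}{\beta(r)}\Big),\qquad0<r\le2 .
\]
Take $r=(2(1-\ga)/c_1)^{1/n}$ if $1-\ga\le c_1$, and $r=2$ otherwise. Letting $d\downarrow r_{\Om,\ga}$, we obtain the lower bound.

Finally, let $\Om=B_1$. If $\bar B_d(y)\setminus\Om$ is negligible, then $\beta(1/d)\ge1-\ga$. Hence $r_{\Om,\ga}\le C(1-\ga)^{-1/n}$, and the exponent $2/n$ cannot be increased. $\square$

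\end{document}
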